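\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\scalar}[2]{\langle#1,#2\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\begin{document}

\title{The Busemann--Feller--Alexandrov theorem\\ for horizontally convex sets in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
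\maketitle
\tableofcontents

\begin{abstract}
We prove that, in a Carnot group of any step, the boundaries of all measurable horizontally convex sets are twice differentiable almost everywhere if and only if the first Heisenberg group is not a quotient of the group. For the positive part we use multiexponential maps to develop the boundary into a semiconvex function on a free Carnot group. For the negative part we construct a convex set in the first Heisenberg group whose boundary is nowhere twice differentiable and has infinite upper curvature at almost every point.
\end{abstract}

\section{Introduction}

This paper is about the second-order regularity of horizontally convex sets. By the theorem of Busemann--Feller \cite{BF} and Alexandrov \cite{Al}, the boundary of a Euclidean convex set has an osculating paraboloid at almost every point. We determine the Carnot groups in which this remains true.

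Let $\G$ be a Carnot group of step $s$, with Lie algebra $V_1\oplus\dots\oplus V_s$, and let $d(y)$ be the subRiemannian distance of $y$ from the origin. A set $A\subset\G$ is \emph{horizontally convex} (briefly, \emph{convex}) if it meets each line $t\mapsto x\cdot\exp(tZ)$, $Z\in V_1$, in an interval. A measurable convex set has locally finite horizontal perimeter. We denote by $\mu_A$ its perimeter measure and by $\nu_A$ its inner horizontal normal. See Section~\ref{sec:prel} for these notions.

We say that $\p A$ is \emph{twice differentiable} at $x\in\p A$ if there is a polynomial $P$ of homogeneous degree at most two, with $P(0)=0$ and with nonzero part of degree one, such that for every $\eta>0$ and all $y$ sufficiently close to $0$
\begin{equation}\label{twice}
P(y)>\eta\,d(y)^2\ \Rightarrow\ x\cdot y\in A,\qquad
P(y)<-\eta\,d(y)^2\ \Rightarrow\ x\cdot y\notin A.
\end{equation}
Our main result is the following dichotomy. Quotient maps are required to commute with dilations.

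\begin{theorem}\label{main}
For a Carnot group $\G$ the following are equivalent.
\begin{itemize}
\item[(a)] The boundary of every measurable convex set $A\subset\G$ is twice differentiable at $\mu_A$-almost every point.
\item[(b)] The boundary of every open convex set $A\ne\emptyset,\G$ is twice differentiable at one point at least.
\item[(c)] The first Heisenberg group $\He^1$ is not a quotient of $\G$.
\end{itemize}
\end{theorem}

Call a hyperplane $W\subset V_1$ \emph{generating} if $[W,W]=V_2$. Condition (c) holds exactly when all hyperplanes are generating (Lemma~\ref{gen}). These are the \emph{hypergenerated} groups of Le Donne, Nalon, Paddeu and Verzellesi \cite{LNPV}. They include the Heisenberg groups $\He^n$ with $n\ge2$, all M\'etivier groups of rank greater than two, and groups of arbitrarily large step. Condition (c) fails in nonabelian free groups and in filiform groups.

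The implication (c)$\Rightarrow$(a) follows from a statement which holds in every group. By a $C^2_H$ hypersurface we mean a set $\{f=0,\ \nabla_Hf\neq0\}$, where $f$ and its horizontal derivatives up to order two are continuous.

\begin{theorem}\label{positive}
Let $A$ be a measurable convex set in a Carnot group, and let $\Sigma$ be the set of points $x\in\p A$ where the hyperplane $\nu_A(x)^\perp$ is generating. Then $\p A$ is twice differentiable at $\mu_A$-almost every point of $\Sigma$. Moreover, $\mu_A$-almost all of $\Sigma$ is covered by countably many $C^2_H$ hypersurfaces.
\end{theorem}

The first-order regularity of convex sets has been studied by several authors. Rickly \cite{Ri} proved density estimates at the boundary. Inner cone properties were obtained by Arena, Caruso and Monti \cite{ACM}, by Morbidelli \cite{Mo} in all groups of step two, and by Montanari and Morbidelli \cite{MM} in any step under an openness assumption on multiexponential maps. The use of these maps goes back to Cheeger and Kleiner \cite{CK}. The $C^1_H$ rectifiability of the reduced boundary in any step is a case of Verzellesi's recent theorem on sets of finite perimeter \cite{Ve}.

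At second order, the only result on sets that we know is in \cite{ACM}, in the setting of step two. It says that the noncharacteristic part of the boundary is locally foliated by curves, each of which is twice differentiable almost everywhere. Our next theorem shows that in $\He^1$ such information on single curves does not pass to the surface. We write $\He^1=\R^3$ with horizontal vector fields $X=\p_x$ and $Y=\p_y+x\p_t$.

\begin{theorem}\label{negative}
There is a continuous function $\phi:\R^2\to\R$ such that $A=\{x>\phi(y,t)\}$ is convex in $\He^1$ and has the following properties.
\begin{itemize}
\item[(i)] The boundary $\p A$ is twice differentiable at no point.
\item[(ii)] For Lebesgue almost every $(y_0,t_0)$, every solution of $\gamma'=\phi(y,\gamma)$, $\gamma(y_0)=t_0$, satisfies
\[
\limsup_{\rho\to0}\frac{\gamma'(y_0+\rho)+\gamma'(y_0-\rho)-2\gamma'(y_0)}{\rho^2}=+\infty .
\]
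\end{itemize}
\end{theorem}

The curves $y\mapsto(\gamma'(y),y,\gamma(y))$ are the horizontal curves lying on $\p A$. Thus (ii) says that they have infinite upper curvature at almost every point of the surface. We do not determine the best regularity that survives in groups with a Heisenberg quotient.

These results separate convex sets from convex functions. The latter are twice differentiable almost everywhere in $\He^1$ and in all groups of step two \cite{AM,GM,DGNT,Ma}; see \cite{MS} for a discussion of higher step. In Euclidean space the theorem for sets is a restatement of the one for functions. In a Carnot group there is no such reduction: the function whose intrinsic graph is $\p A$ is only convex along curves which depend on the function itself, and the tangent subgroups at different points need not be isomorphic.

The proof of Theorem~\ref{positive} replaces this missing reduction. In Section~\ref{sec:cone} we show, by means of multiexponential maps, that an $\e$-flat piece of $\p A$ is described up to an error $\e^{1+\sigma}$ by a convex function on a fixed free group $\F$. In Section~\ref{sec:diff} we glue these approximations, over all scales, into one semiconvex function on $\F$. This function reproduces $\p A$ to second order along a Cantor set of positive measure. The use of fat Cantor sets is borrowed from Le Donne and Young \cite{LY} and from Di Donato, F\"assler and Orponen \cite{DFO}. As a tool we need the differentiability of convex functions on $\F$, which we derive by the method of Calder\'on and Zygmund \cite{CZ}. Theorem~\ref{negative} is proved in Section~\ref{sec:fail} by adding oscillations adapted to characteristic curves, a device also used by Naor and Young \cite{NY} for a different purpose.

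\section{Preliminaries}\label{sec:prel}

\paragraph{Carnot groups.}
We use exponential coordinates $x=(x^1,\dots,x^s)$, $x^j\in V_j$, and we fix a scalar product which makes the layers orthogonal. We denote by $\delta_r$ the dilations, by $Q$ the homogeneous dimension, by $d$ the subRiemannian distance and by $B(x,r)$ its balls. The symbol $|\cdot|$ stands for the Euclidean norm or for Lebesgue measure. On bounded sets,
\begin{equation}\label{compare}
C^{-1}|x-y|\le d(x,y)\le C|x-y|^{1/s}.
\end{equation}
The degree of a polynomial is always its homogeneous degree.

\begin{lemma}\label{gen}
If $W\subset V_1$ is a generating hyperplane, then it generates the Lie algebra $W\oplus V_2\oplus\dots\oplus V_s$. There is a non-generating hyperplane if and only if $\He^1$ is a quotient of $\G$.
\end{lemma}

\begin{proof}
This is essentially in \cite[Section~3]{LNPV}. Write $V_1=W\oplus\R N$, and let $\mathfrak w$ be the algebra generated by $W$. If $W$ is generating, then $[N,W]\subset\mathfrak w$, so $[N,\mathfrak w]\subset\mathfrak w$. Hence $\mathfrak w+\R N$ is a subalgebra containing $V_1$, which gives the first claim.

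If $W$ is not generating, some nonzero $\la\in V_2^*$ vanishes on $[W,W]$. Then $\la([\cdot,\cdot])=\alpha\wedge\beta$ with independent $\alpha,\beta\in V_1^*$, and $(\alpha,\beta,\la)$ maps the Lie algebra of $\G$ onto that of $\He^1$. Conversely, given a quotient map, the vectors of $V_1$ that are sent into $\R Y$ form a non-generating hyperplane.
\end{proof}

\paragraph{Multiexponentials.}
For $Z_1,\dots,Z_p\in V_1$ put $\Gamma^{(p)}(Z_1,\dots,Z_p)=\exp(Z_1)\cdots\exp(Z_p)$.

\begin{lemma}\label{multi}
There is $p$ such that every point of $\G$ is the image of a point where $\Gamma^{(p)}$ is a submersion.
\end{lemma}

\begin{proof}
The map $\Gamma^{(q)}$ is onto for some $q$ \cite[Lemma~1.40]{FS}. By Sard's theorem it is a submersion at some $u$. Then $\Gamma^{(2q)}$ is a submersion at $(u,u')$ for all $u'$, and $u'\mapsto\Gamma^{(2q)}(u,u')$ is onto.
\end{proof}

Being polynomial, this $\Gamma^{(p)}$ is a submersion outside a closed null set. So preimages of null sets are null, and images of nonempty open sets have interior points.

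\paragraph{Perimeter of convex sets.}
Let $N\in V_1$ be a unit vector, $W=N^\perp\subset V_1$ and $\W=\exp(W\oplus V_2\oplus\dots\oplus V_s)$. Every $x$ can be written uniquely as $\Pi(x)\cdot\exp(tN)$ with $\Pi(x)\in\W$. In these coordinates Lebesgue measure is a product and $N=\p_t$. We call the fibers of $\Pi$ the \emph{$N$-lines}.

If $A$ is measurable and convex, then $1_A$ has at most two jumps on each $N$-line. By slicing, its distributional horizontal gradient is a measure $\nu_A\mu_A$, with $|\nu_A|=1$ and
\begin{equation}\label{upper}
\mu_A(B(x,r))\le Cr^{Q-1}.
\end{equation}
Slicing also gives
\begin{equation}\label{lower}
\mu_A(S)\ge|\Pi(S)|
\end{equation}
if $S$ is compact and each of its points is an endpoint of a nondegenerate interval cut by $A$ on an $N$-line.

We will use the theorem of Ambrosio, Kleiner and Le Donne \cite[Theorem~1.2]{AKL}: for $\mu_A$-almost every $x$ there are $r_i\to0$ such that
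\begin{equation}\label{akl}
\delta_{1/r_i}(x^{-1}\cdot A)\to\{y:\scalar{\nu_A(x)}{y^1}>0\}\quad\text{in }L^1_{\rm loc}.
\end{equation}

\paragraph{Convex functions.}
A continuous function $u$ on an open set is \emph{convex} if it is convex on each horizontal segment in that set. Then $Z^2u\ge0$ in distributions for all $Z\in V_1$. Moreover, by \cite[Section~9]{DGN},
\begin{equation}\label{sup}
\sup_{B(x,r)}|u|+r\operatorname{Lip}(u,B(x,r))\le \frac{C}{r^{Q}}\int_{B(x,Cr)}|u|
\end{equation}
whenever the larger ball is in the domain. We call $u$ \emph{semiconvex} if $u+M|x^1|^2$ is convex for some $M$.

\section{Inner cones and almost flat convex sets}\label{sec:cone}

Theorem~\ref{positive} is classical for $s=1$, so in this section and in the next one $s\ge2$. Let $A$ be measurable and convex, and let $N,W,\W,\Pi$ be as above. For $a\in W$ define the homomorphism $\ell_a(x)=\scalar{N-a}{x^1}$.

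\begin{definition}
The set $A$ is \emph{$\e$-flat at $(x,r,a)$} if for all $y\in B(0,Kr)$
\[
\ell_a(y)>\e r\ \Rightarrow\ x\cdot y\in A,\qquad \ell_a(y)<-\e r\ \Rightarrow\ x\cdot y\notin A.
\]
Here $K$ is a large constant, to be fixed in Lemma~\ref{cone}.
\end{definition}

The map $y\mapsto\delta_{1/r}(x^{-1}\cdot y)$ preserves convexity and sends $N$-lines to $N$-lines. It reduces flatness at $(x,r,a)$ to flatness at $(0,1,a)$.

\subsection{Existence of flat scales}

The first lemma is the density estimate of \cite{Ri}. We include a short proof.

\begin{lemma}\label{density}
If $x\notin A$, then $|B(x,r)\setminus A|\ge cr^Q$ for all $r>0$, where $c>0$ depends only on $\G$.
\end{lemma}

\begin{proof}
Take $p$ from Lemma~\ref{multi}. We may assume $x=0$ and $r=p$. If $y\notin A$, then one of the points $y\cdot\exp(\pm Z)$ is not in $A$. By iteration, for all $Z_1,\dots,Z_p$ some choice of signs gives $\Gamma^{(p)}(\pm Z_1,\dots,\pm Z_p)\notin A$. Hence, if the $Z_j$ are independent and uniformly distributed in the unit ball of $V_1$, then $\Gamma^{(p)}(Z_1,\dots,Z_p)\in B(0,p)\setminus A$ with probability at least $2^{-p}$. The law of this point is absolutely continuous, and the claim follows.
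\end{proof}

\begin{lemma}\label{flatscale}
Suppose that \eqref{akl} holds at $x$, and take $N=\nu_A(x)$. For any $K$ and any $0<\e<1$, the set $A$ is $\e$-flat at $(x,r_i,0)$ for all large $i$.
\end{lemma}

\begin{proof}
Let $A_i=\delta_{1/r_i}(x^{-1}\cdot A)$. By Lemma~\ref{density} and \eqref{akl}, for large $i$ we have
$B(0,3K+5)\cap\{\ell_0>\e\}\subset A_i$.

Consider the open set $U=\{Z\in V_1:|Z|<\e/p,\ \scalar ZN>|Z|/2\}$. If $y\in A_i\cap B(0,K+1)$ and $Z\in U$, then $y\cdot\exp((2K+4)Z/|Z|)\in A_i$ by the inclusion above. So $y\cdot\exp Z\in A_i$ by convexity. Therefore, if some $y\in A_i\cap B(0,K)$ has $\ell_0(y)<-\e$, then
\[
y\cdot\Gamma^{(p)}(U^p)\subset A_i\cap\{\ell_0<0\}\cap B(0,K+1).
\]
The set on the left has a fixed positive measure. By \eqref{akl} this is impossible for large $i$.
\end{proof}

\subsection{Inner cones of large aperture}

From now on $W$ is generating, so $\W$ is a Carnot group with first layer $W$. Constants may depend on $\G$ and $N$, but not on $A$. The point of the next lemma is that the slope of the cone is linear in $\e$.

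\begin{lemma}\label{cone}
There are $K,C_1$ and $\e_*>0$ with the following property. Let $|a|,\e\le\e_*$, and let $A$ be $\e$-flat at $(0,1,a)$. If $x,x'\in B(0,100)$, $x\in A$ and
\[
\ell_a(x')-\ell_a(x)\ge C_1\e\,d(x,x'),
\]
then $x'\in A$.
\end{lemma}

\begin{proof}
Let $\mathcal K=\{Z\in V_1:\ell_a(\exp Z)\ge3\e|Z|\}$, a cone which contains $N$. If $x\in A\cap B(0,K-1)$, then $\ell_a(x)\ge-\e$. So $x\cdot\exp Z\in A$ for each unit vector $Z\in\mathcal K$, and the segment between the two points is in $A$. Hence a polygonal path in $B(0,K-1)$ which starts in $A$ and has directions in $\mathcal K$ stays in $A$.

It is therefore enough to prove the following claim: every $y$ with $d(y)=1$ and $\ell_a(y)\ge C_1\e$ is the endpoint of such a path starting from $0$, with length bounded by a constant independent of $K$. The lemma then follows by dilating and translating the path and taking $K$ large.

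Apply Lemma~\ref{multi} to $\W$, and consider the perturbed multiexponential
\[
F(u,a,t)=\Pi\big(\exp(Z_1)\cdots\exp(Z_p)\big),\qquad Z_j=u_j+(\scalar a{u_j}+t)N,\quad u\in W^p.
\]
The map $F(\cdot,0,0)$ is the $p$-th multiexponential of $\W$. By the implicit function theorem and compactness, there is $L$ such that, for small $|a|$ and $|t|$, the equation $F(u,a,t)=\Pi(y)$ has a solution with $|u_j|\le L$ whenever $d(y)=1$. Then $|Z_j|\le2L+1$ and $\ell_a(\exp Z_j)=t$. Choose $t=3(2L+1)\e$, so that $Z_j\in\mathcal K$. We obtain
\[
y=\exp(Z_1)\cdots\exp(Z_p)\cdot\exp\big((\ell_a(y)-pt)N\big).
\]
With $C_1=3p(2L+1)$ the last coefficient lies in $[0,2]$, which proves the claim.
\end{proof}

Define the \emph{depth}
\[
D(y)=\inf\{t:\ y\cdot\exp(tN)\in A\},
\]
so that $D(y\cdot\exp(tN))=D(y)-t$. In the rest of this section $A$ is $\e$-flat at $(0,1,a)$ and $|a|,\e\le\e_*$. We decrease $\e_*$ when needed. The function $H=\ell_a+D$ is constant on $N$-lines.

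\begin{lemma}\label{height}
For $y,y'\in B(0,30)$ we have $|H(y)|\le\e$ and
\begin{equation}\label{holder}
|H(y)-H(y')|\le C\e|y-y'|^{1/s}.
\end{equation}
Moreover, $y\in A$ if $D(y)<0$, $y\notin A$ if $D(y)>0$, and $y\in\p A$ if and only if $D(y)=0$.
\end{lemma}

\begin{proof}
The $N$-line through $y$ meets $A$ in an interval. By flatness, its lower endpoint $x$ satisfies $|\ell_a(x)|\le\e$ and lies in $B(0,100)$, and the interval contains all the points above $x$ in that ball. This gives $H(y)=\ell_a(x)$ and the statements on the sign of $D$.

By approximation, Lemma~\ref{cone} gives
\[
|\ell_a(x)-\ell_a(x')|\le C_1\e\,d(x,x')\qquad\text{for all }x,x'\in\p A\cap B(0,100).
\]
In particular, if $C_1\e\le1/2$, an $N$-line contains at most one boundary point in this ball.

Now let $x,x'$ be the endpoints associated with $y,y'$, and let $x''=y'\cdot\exp(D(y)N)$. By \eqref{compare}, $d(x,x'')\le C|y-y'|^{1/s}$. Since $x''$ and $x'$ lie on the same $N$-line,
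\[
d(x,x')\le d(x,x'')+|\ell_a(x'')-\ell_a(x')|\le3d(x,x'')+|\ell_a(x)-\ell_a(x')|.
\]
We insert this in the previous inequality and absorb the last term to get \eqref{holder}.
\end{proof}

\subsection{The height function on a free group}

Let $\F$ be the free Carnot group of step $s$ with first layer $W$. We use the letters $z,w$ for its points. For $a\in W$, let $\pi_a:\F\to\G$ be the homomorphism with
\[
\pi_a(\exp Y)=\exp(Y+\scalar aYN),\qquad Y\in W.
\]
Being generating is an open condition. So for $|a|\le\e_*$ the map $\pi_a$ is onto $\ker\ell_a$, and it has linear right inverses which preserve the layers and are uniformly bounded. Thus every $y\in\G$ can be written as
\begin{equation}\label{lift}
y=\pi_a(w_a(y))\cdot\exp(\ell_a(y)N),\qquad d(w_a(y))\le Cd(y),
\end{equation}
where $w_a$ is a polynomial map which commutes with dilations and vanishes on $\exp(\R N)$.

Put $g=D\circ\pi_a=H\circ\pi_a$ on $B(0,5)\subset\F$, and let $\sigma=1/(16s^2)$.

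\begin{lemma}\label{linear}
\textup{(i)} Let $z\in B(0,1)$, $x'\in\p A$ and $a'\in W$ satisfy $|x'-\pi_a(z)|+|a'-a|\le\Lambda\e$. If $\e$ is small in terms of $\Lambda$, then for $d(w)\le1$
\[
\big|D(x'\cdot\pi_{a'}(w))-g(z\cdot w)+g(z)+\scalar{a'-a}{w^1}\big|\le C_\Lambda\e^{1+\sigma}.
\]
\textup{(ii)} There is a smooth convex function $\wh g$ on $B(0,3)\subset\F$ with $|\wh g-g|\le C\e^{1+\sigma}$.
\end{lemma}

\begin{proof}
Put $\eta=\e^{1/s}$.

(i) The point $y=x'\cdot\pi_{a'}(w)$ is at Euclidean distance $O(\e)$ from $\pi_a(z\cdot w)$. By \eqref{holder}, $H(y)=g(z\cdot w)+O(\e\eta)$ and $\ell_a(x')=H(x')=g(z)+O(\e\eta)$. It remains to note that $D(y)=H(y)-\ell_a(x')-\scalar{a'-a}{w^1}$.

(ii) Let $z\in B(0,4)$ and $Y\in W$, $|Y|\le1$. For $|\tau|,|b|\le2\e$ consider the horizontal segment
\[
y(t)=\pi_a(z)\cdot\exp(\tau N)\cdot\exp\big(t(Y+(\scalar aY+b)N)\big),\qquad|t|\le1.
\]
We have $\ell_a(y(t))=\tau+bt$ and, by \eqref{holder}, $|H(y(t))-g(z\cdot\exp(tY))|\le C_2\e\eta$. Choose $\tau,b$ so that $\tau\pm b=g(z\cdot\exp(\pm Y))+2C_2\e\eta$. Then $y(\pm1)\in A$. So $y(0)\in A$, which gives $\tau\ge g(z)$. In other words,
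\begin{equation}\label{almost}
g(z\cdot\exp Y)+g(z\cdot\exp(-Y))-2g(z)\ge-4C_2\e\eta .
\end{equation}

Let $g_\rho(z)=\int\chi_\rho(v)g(v\cdot z)\,dv$, where $\chi_\rho$ is a Euclidean mollifier of radius $\rho=\eta^{1/16}$. On $B(0,3)$ the function $g_\rho$ inherits \eqref{almost}. Furthermore, $|g_\rho-g|\le C\e\rho^{1/s}=C\e^{1+\sigma}$, and the fourth derivatives of $g_\rho$ are $O(\e\rho^{-4})$. For a unit vector $Y$, Taylor's formula with increment $t=\eta^{1/4}$ gives
\[
Y^2g_\rho\ge-C\e\eta t^{-2}-C\e\rho^{-4}t^2\ge-C\e\eta^{1/4}.
\]
We take $\wh g=g_\rho+C\e\eta^{1/4}|z^1|^2$.
\end{proof}

\section{Second-order differentiability of the boundary}\label{sec:diff}

\subsection{Convex functions on the free group}

\begin{proposition}\label{functions}
Let $u$ be convex on $B(0,3)\subset\F$, with $|u|\le1$.
\begin{itemize}
\item[(i)] For almost every $z\in B(0,1)$ there is a polynomial $P$ of degree at most two with $u(z\cdot w)=P(w)+o(d(w)^2)$ as $w\to0$.
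\item[(ii)] Let $\la\ge1$. For all $z\in B(0,1)$ outside a set of measure at most $C/\la$, there is $b\in W$ such that $|b|\le C$ and
\[
|u(z\cdot w)-u(z)-\scalar b{w^1}|\le\la\,d(w)^2\quad\text{for }d(w)\le1.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Since $s\ge2$ and $W$ is generating, $\F$ has homogeneous dimension $Q'\ge4$. Let $Y_i$ be an orthonormal basis of $W$ and $L=\sum Y_i^2$. The fundamental solution $\Theta$ of $L$ is smooth outside the origin and homogeneous of degree $2-Q'$, and the $Y_iY_j\Theta$ are singular integral kernels \cite{Fo}. For a finite signed measure $m$ with compact support, put $v_m(z)=\int\Theta(y^{-1}\cdot z)\,dm(y)$ and
\[
m^*(z)=\sup_{r>0}\frac{|m|(B(z,r))}{r^{Q'}}+\sum_{i,j}\sup_{r>0}\Big|\int_{d(y,z)>r}(Y_iY_j\Theta)(y^{-1}\cdot z)\,dm(y)\Big|.
\]
The weak type estimates for the maximal function and for maximal singular integrals (\cite[Chapter~6]{FS}, \cite[Chapters~I and~XIII]{St}) give $|\{m^*>\la\}|\le C\|m\|/\la$.

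If $m^*(z)<\infty$ and $b=\int(\nabla_H\Theta)(y^{-1}\cdot z)\,dm(y)$, then for all $r>0$
\begin{equation}\label{cz}
\frac1{r^{Q'}}\int_{B(0,r)}|v_m(z\cdot w)-v_m(z)-\scalar b{w^1}|\,dw\le Cr^2m^*(z).
\end{equation}
To see this, split $m$ at distance $C'r$ from $z$, with $C'$ a large constant. By the size estimates for $\Theta$ and $\nabla_H\Theta$, the inner part contributes at most $Cr^2m^*(z)$ to each of the three terms. For the outer part, expand $\Theta(y^{-1}\cdot z\cdot w)$ to second order in $w$ by the stratified Taylor inequality \cite[Chapter~1]{FS}. The terms of degree two integrate to at most $Cr^2m^*(z)$. So does the remainder, which is $O(r^3d(y,z)^{-Q'-1})$.

Now let $m$ be the restriction to $B(0,5/2)$ of the nonnegative measure $Lu$. Then $\|m\|\le C$. The function $u-v_m$ is $L$-harmonic in that ball with bounded $L^1$ norm, so its derivatives are bounded on $B(0,2)$. Hence, for $r\le1$ and $z\in B(0,1)$, estimate \eqref{cz} holds for $u$, with suitable constant and linear terms and with $1+m^*(z)$ on the right. After subtracting these terms, $u(z\cdot w)$ is still convex in $w$. So \eqref{sup} turns the mean into a supremum for $r\le1/C$, and it also bounds the linear term. This proves (ii), since the inequality is trivial for $d(w)\ge1/C$ and large $\la$.

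For (i), let
\[
\Omega(z)=\inf_P\ \limsup_{r\to0}\ \frac1{r^{Q'+2}}\int_{B(0,r)}|u(z\cdot w)-P(w)|\,dw,
\]
where $P$ has degree at most two. Write $m=m'+m''$, with $\|m''\|$ as small as we wish and $m'$ the sum of a test function and of a measure supported on a compact null set. Then $u-v_{m''}$ is smooth near almost every point. By \eqref{cz}, $\Omega\le C(m'')^*$ almost everywhere, and so $\Omega=0$ almost everywhere.

At such a point the infimum is attained. Indeed, along a minimizing sequence the parts of degree at most one coincide and the quadratic parts form a Cauchy sequence. Let $P=P_0+P_1+P_2$ be the limit, split by degree. The convex functions $r^{-2}(u(z\cdot\delta_rw)-P_0-rP_1(w))$ converge to $P_2$ in $L^1_{\rm loc}$. By \eqref{sup} they converge locally uniformly.
\end{proof}

\subsection{Development of the boundary}

The next proposition is the main step in the proof of Theorem~\ref{positive}.

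\begin{proposition}\label{develop}
There are $\e_0,c>0$ such that, if $A$ is $\e_0$-flat at $(0,1,0)$, then there is a compact set $S\subset\p A\cap B(0,7)$ with $|\Pi(S)|\ge c$ and with the following property. At every $x\in S$,
\begin{equation}\label{expansion}
D(x\cdot y)=-P_x(y)+o(d(y)^2)\quad\text{as }y\to0,
\end{equation}
where $P_x$ has degree at most two, $P_x(0)=0$ and $NP_x(0)=1$.
\end{proposition}

\begin{proof}
Fix a half-open coordinate cube $I\subset\F$, centered at $0$, with $\overline I\subset B(0,1)$. Since the group law is triangular, $\F$ is tiled by left translates of $I$, and hence by left translates of $\delta_\theta I$ for any $\theta>0$.

Put $\beta=\sigma/8$ and $\alpha=1-2\beta$. For $j\ge0$ let
\[
\theta_j=\theta^{j+1},\qquad r_0=1,\quad r_{j+1}=\theta_jr_j,\qquad\e_j=\e_0r_j^\alpha,\qquad e_j=\e_j^{1+\sigma}r_j .
\]
The constants $C$ below do not depend on $j,\theta,\e_0$. We first choose $\theta$ small. Since $r_j=\theta^{j(j+1)/2}$, we can then choose $\e_0$ so small that $\e_j^\sigma\le\theta_j^2$ for all $j$. We have $\alpha(1+\sigma)\ge1+\sigma/2$, so $e_j\le r_j^{2+\sigma/2}$ and
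\begin{equation}\label{negligible}
e_j/r_{j+2}^2\to0 .
\end{equation}
Also $\e_{j+1}\le\e_j/2$ and $e_{j+1}\le e_j/2$. The argument has four steps.

\step{Step 1. The cells.} We construct generations of pairwise disjoint cells. A cell of generation $j$ has the form $R=z_R\cdot\delta_{r_j}I$. It comes with $x_R\in\G$ and $a_R\in W$, $|a_R|\le\e_*$, such that $A$ is $\e_j$-flat at $(x_R,r_j,a_R)$. Generation $0$ consists of $I$, with $x_I=0$ and $a_I=0$. We put
\[
\Psi_R(z)=x_R\cdot\pi_{a_R}(z_R^{-1}\cdot z),\qquad g_R=D\circ\Psi_R,\qquad R^\circ=z_R\cdot\delta_{r_j}\big((1-\theta_j)\overline I\big),
\]
where $(1-\theta_j)\overline I$ is a Euclidean homothetic copy. Lemma~\ref{linear}(ii) gives a convex function $\wh g_R$ on $B(z_R,3r_j)$ with $|\wh g_R-g_R|\le Ce_j$. The \emph{coordinates of $R$} are those in which $x_R$ and $z_R$ are translated to the origin and $r_j$ is dilated to $1$.

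In these coordinates $|\wh g_R|\le2\e_j$. Apply Proposition~\ref{functions}(ii) to $\wh g_R/(2\e_j)$ with $\la=\theta_j^{-\beta}$, and tile $\F$ by translates $R'=z_{R'}\cdot\delta_{\theta_j}I$. The \emph{children} of $R$ are the tiles which lie at distance at least $\theta_j$ from the complement of $R^\circ$ and contain a non-exceptional point. They cover all of $R$ except a fraction at most $C\theta_j^\beta$. For each child let $b$ be the vector given by Proposition~\ref{functions}(ii) at one such point, and put
\[
x_{R'}=\Psi_R(z_{R'})\cdot\exp(g_R(z_{R'})N)\in\p A,\qquad a_{R'}=a_R+2\e_jb .
\]
Then $|a_{R'}-a_R|\le C\e_j$, so all the slopes stay below $\e_*$. By Lemma~\ref{linear}(i), in the original coordinates,
\begin{equation}\label{child}
g_{R'}(z_{R'}\cdot w)=g_R(z_{R'}\cdot w)-g_R(z_{R'})-\scalar{a_{R'}-a_R}{w^1}+O(e_j),\qquad d(w)\le r_j .
\end{equation}

We check that $A$ is flat at the new scale. In the coordinates of $R$, for $d(w)\le CK\theta_j$, formula \eqref{child} and the choice of $b$ give
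\[
|g_{R'}(z_{R'}\cdot w)|\le C\e_j\theta_j^{2-\beta}+C\e_j^{1+\sigma}\le\e_j\theta_j^{2-2\beta}=\e_{j+1}\theta_j .
\]
By \eqref{lift} and Lemma~\ref{height}, $A$ is $\e_{j+1}$-flat at $(x_{R'},r_{j+1},a_{R'})$, as required.

Let $\mathcal C$ be the set of points which belong to a cell of every generation. It is compact, because the children of $R$ lie in $R^\circ$. For small $\theta$ we have $|\mathcal C|\ge\frac34|I|$.

\step{Step 2. A semiconvex function.} Put $u_R=\wh g_R+\scalar{a_R}{z^1}+c_R$, a convex function. By \eqref{child}, if $R'$ is a child of a cell $R$ of generation $j$, then $u_{R'}-u_R$ is constant on $R'$ up to an error $O(e_j)$. So we can choose the constants $c_R$ inductively in such a way that
\[
C_3e_j\le u_{R'}-u_R\le3C_3e_j\quad\text{on }R'.
\]
Take a cutoff $0\le\chi_{R'}\le1$, compactly supported in the interior of $R'$ and equal to $1$ on $(R')^\circ$, whose second horizontal derivatives are $O((\theta_{j+1}r_{j+1})^{-2})=O(r_{j+2}^{-2})$.

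Let $U_0=u_I$. Suppose that $U_j=u_R$ on $R^\circ$ for all cells $R$ of generation $j$. Define
\[
U_{j+1}=\max\big\{u_R,\ u_{R'}-4C_3e_j(1-\chi_{R'})\big\}\quad\text{on each child $R'$ of such an $R$},
\]
and $U_{j+1}=U_j$ elsewhere. Then $U_{j+1}=U_j$ near $\p R'$, and $U_{j+1}=u_{R'}$ on $(R')^\circ$. By \eqref{negligible}, the second horizontal derivatives of $e_j\chi_{R'}$ are bounded uniformly in $j$. Convexity is a local property and is preserved by maxima. Hence there is one $M$ such that all the functions $U_j+M|z^1|^2$ are convex in the interior of $I$.

Since $|U_{j+1}-U_j|\le3C_3e_j$, the $U_j$ converge uniformly to a semiconvex function $U$, and
\begin{equation}\label{Uclose}
|U-u_R|\le Ce_j\quad\text{on $R^\circ$, for $R$ of generation }j .
\end{equation}

\step{Step 3. The function $U$ describes the boundary.} Let $z\in\mathcal C$, and let $R_j$ be the cell of generation $j$ containing $z$. The points $x_{R_j}$ converge to some $x(z)\in\p A\cap B(0,7)$, and the slopes $a_{R_j}$ converge to some $a(z)$ with $|a(z)-a_{R_j}|\le C\e_j$. The points $\Psi_{R_j}(z)$ also converge to $x(z)$, uniformly on $\mathcal C$. In particular $z\mapsto x(z)$ is continuous.

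In the coordinates of $R_i$ we have $|\Psi_{R_{i+1}}(z)-\Psi_{R_i}(z)|\le C\e_i$. For $i\ge j$, the passage to the coordinates of $R_j$ is a contracting dilation followed by a bounded left translation. So it is uniformly Lipschitz on bounded sets for the Euclidean norm. Summing over $i$, we get
\[
|x(z)-\Psi_{R_j}(z)|\le C\e_j\quad\text{in the coordinates of }R_j .
\]
Thus Lemma~\ref{linear}(i) applies, in these coordinates, to $x(z)$ and $a(z)$. Since $B(z,r_{j+1})\subset R_j^\circ$, we can combine it with \eqref{Uclose}. In the original coordinates we obtain
\[
D\big(x(z)\cdot\pi_{a(z)}(w)\big)=U(z\cdot w)-U(z)-\scalar{a(z)}{w^1}+O(e_j),\qquad d(w)<r_{j+1}.
\]
Given $w\ne0$, choose $j$ with $r_{j+2}\le d(w)<r_{j+1}$. By \eqref{negligible} the error is $o(d(w)^2)$ as $w\to0$.

By Proposition~\ref{functions}(i), applied on small balls to $U+M|z^1|^2$, there is a compact set $\mathcal C'\subset\mathcal C$ with $|\mathcal C'|\ge\frac12|I|$ at whose points $U$ has an expansion of order two. For $z\in\mathcal C'$, $x=x(z)$ and $a=a(z)$, we then have $D(x\cdot\pi_a(w))=P(w)+o(d(w)^2)$, with $P$ of degree at most two and $P(0)=0$. By \eqref{lift}, the expansion \eqref{expansion} holds with $P_x=\ell_a-P\circ w_a$. We set $S=\{x(z):z\in\mathcal C'\}$.

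\step{Step 4. The set $S$ is large.} For a Borel set $O\subset\W$ put
\[
m_j(O)=\sum_{R\text{ of generation }j}\big|\{z\in R:\Pi(\Psi_R(z))\in O\}\big| .
\]
Since $\pi_0:\F\to\W$ is linear and onto, $m_0(O)\le C|O|$. We claim that
\begin{equation}\label{tv}
m_{j+1}(O)\le m_j(O)+C\theta_j|I| .
\end{equation}

For small $t$ and $a$, let $m_{t,a}$ be the image of Lebesgue measure on $I$ under the map $F_{t,a}(w)=\Pi(\exp(-tN)\cdot\pi_a(w))$. Choose a linear map $\varpi$ such that $(\pi_0,\varpi)$ is an isomorphism. Then $(F_{t,a},\varpi)$ is a smooth family of diffeomorphisms near $\overline I$. The images of Lebesgue measure on the cube $I$ under these diffeomorphisms have densities which are Lipschitz in $(t,a)$ for the $L^1$ norm. Projecting on the first factor, we see that $m_{t,a}$ is Lipschitz in $(t,a)$ for the total variation norm.

Now let $R'$ be a child of $R$. In the coordinates of $R'$,
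\[
\Pi\circ\Psi_{R'}=F_{0,a_{R'}},\qquad\Pi\circ\Psi_R=F_{t,a_R},\qquad t=g_R(z_{R'})/r_{j+1}.
\]
Here $|t|\le\e_j/\theta_j\le\theta_j$ and $|a_{R'}-a_R|\le C\theta_j$. A change of coordinates only permutes the $N$-lines, so it does not affect total variation distances. Therefore the images of Lebesgue measure on $R'$ under $\Pi\circ\Psi_{R'}$ and $\Pi\circ\Psi_R$ differ by at most $C\theta_j|R'|$. Summing over $R'$ gives \eqref{tv}.

Finally, let $O$ be an open set containing $\Pi(S)$. By the uniform convergence in Step~3, $m_j(O)\ge|\mathcal C'|$ for large $j$. For small $\theta$, \eqref{tv} gives $\frac12|I|\le C|O|+\frac14|I|$. Hence $|\Pi(S)|\ge c$.
\end{proof}

\subsection{Proof of Theorem \ref{positive}}

Call a compact set $S\subset\p A$ \emph{regular} if there is a unit vector $N$ whose depth function $D$ satisfies two conditions. First, near $S$ it is continuous, and $\{D<0\}\subset A\subset\{D\le0\}$. Second, \eqref{expansion} holds at every point of $S$. At all points of a regular set, $\p A$ is twice differentiable. Since $\mu_A$ is $\sigma$-finite, there is a countable union $E$ of regular sets such that $\mu_A(S\setminus E)=0$ for every regular $S$.

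Let $x\in\Sigma$ be a point where \eqref{akl} holds, and take $N=\nu_A(x)$. By Lemma~\ref{flatscale}, $A$ is $\e_0$-flat at $(x,r_i,0)$ for large $i$. Proposition~\ref{develop} and Lemma~\ref{height} give a regular set in $B(x,7r_i)$. By \eqref{lower} and scaling, its $\mu_A$-measure is at least $cr_i^{Q-1}$, with $c$ independent of $i$. Hence
\[
\limsup_{r\to0}r^{1-Q}\mu_A(E\cap B(x,r))>0 .
\]
This upper limit vanishes at $\mathcal H^{Q-1}$-almost every point outside $E$ \cite[2.10.19(4)]{Fe}, and $\mu_A\ll\mathcal H^{Q-1}$ by \eqref{upper}. So $\mu_A(\Sigma\setminus E)=0$, which is the first assertion.

For the second one, let $S$ be regular. Since $D$ is continuous near $S$, the map $x\mapsto P_x$ is Borel. By Egorov's theorem, $\mu_A$-almost all of $S$ is a countable union of compact sets $S'$ on which the remainder in \eqref{expansion} is uniform. Let $x,x'\in S'$ and $r=d(x,x')$. The polynomials $y\mapsto P_x(x^{-1}\cdot y)$ and $y\mapsto P_{x'}(x'^{-1}\cdot y)$ differ by $o(r^2)$ on $B(x',r)$, because both approximate $-D$. Hence their horizontal derivatives of order $k\le2$ at $x'$ differ by $o(r^{2-k})$, uniformly on $S'$. This is the hypothesis of the Whitney extension theorem in Carnot groups \cite{VP}. It gives a function $f$ with continuous horizontal derivatives up to order two and with these polynomials as its jets on $S'$. In particular $f=0$ and $Nf=1$ on $S'$. \qed

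\section{Failure of second-order differentiability}\label{sec:fail}

\subsection{A convexity criterion in the Heisenberg group}

In $\He^1$ we use the law $(x,y,t)\cdot(x',y',t')=(x+x',y+y',t+t'+xy')$. A set $A_\phi=\{x>\phi(y,t)\}$ meets each line with direction $X$ in a half-line. The other horizontal lines are the curves $y\mapsto(q'(y),y,q(y))$, where $q$ is a polynomial of degree at most two in the usual sense. On such a line we consider
\[
h_\phi(y)=q'(y)-\phi(y,q(y)).
\]
We say that a function $f$ has a \emph{pit at level $-\tau$} on $[y_1,y_3]$ if $f(y_1),f(y_3)>-\tau\ge f(y_2)$ for some $y_2\in(y_1,y_3)$. Thus $A_\phi$ is convex if and only if no $h_\phi$ has a pit at level $0$.

For smooth $\phi$ put $\nabla^\phi=\p_y+\phi\,\p_t$ and $\kappa[\phi]=\nabla^\phi\nabla^\phi\phi$. The chain rule shows that
\begin{equation}\label{tangent}
h_\phi''=-\kappa[\phi]\quad\text{at points where }h_\phi=h_\phi'=0 .
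\end{equation}

\begin{lemma}\label{sweep}
Let $\phi$ and $\omega>0$ be smooth functions of $(y,t)$, and assume that $\kappa[\phi-\tau\omega]>0$ for all $\tau\in[0,T]$. Suppose that, on some line, $f=h_\phi/\omega$ has a pit on $[y_1,y_3]$ at a level in $[-T,0]$. Then $\min_{[y_1,y_3]}f<-T$.
\end{lemma}

\begin{proof}
Otherwise the minimum equals $-\tau$ with $\tau\in[0,T]$, and it is attained at an interior point. There $h_{\phi-\tau\omega}=\omega(f+\tau)$ has a local minimum with value zero. This contradicts \eqref{tangent}.
\end{proof}

Call $\phi$ \emph{admissible} if it is smooth, $1$-periodic in $t$, equal to $y^2$ for large $|y|$, has $\kappa[\phi]>0$, and satisfies the following stability condition: for each $\eta>0$ there is $\tau>0$ such that, on every line,
\begin{equation}\label{stable}
h_\phi(y_1),h_\phi(y_3)>-\tau\quad\Rightarrow\quad h_\phi>-\eta\ \text{ on }[y_1,y_3].
\end{equation}
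The function $y^2$ is admissible, since in this case $h_\phi$ is concave. If $\phi$ is admissible, then $A_\phi$ is convex. Indeed, Lemma~\ref{sweep} applies with $\omega=1$ and some $T>0$, so a pit at level $0$ would contradict \eqref{stable} with $\eta=T$.

\subsection{A perturbation which increases the curvature}

Let $\phi$ be admissible, $\kappa=\kappa[\phi]$ and $k\in\N$. Take a cutoff $0\le\chi(y)\le1$ with compact support, equal to $1$ on $[-k,k]$. Define $\zeta$ by $\nabla^\phi\zeta=0$ and $\zeta(0,t)=t$. It is smooth, $\zeta_t>0$ and $\zeta(y,t+1)=\zeta(y,t)+1$. Choose a smooth $\omega>0$, which is $1$-periodic in $t$ and constant for large $|y|$, such that
\[
\omega^3\zeta_t^2=\kappa/100\quad\text{for $y$ in the support of }\chi .
\]
Define $b$ by $\nabla^\phi b=\omega\zeta_t$ and $b(0,t)=0$. It is $1$-periodic in $t$. For $\la^3\in2\pi\N$ put
\[
\vartheta=\la^3\zeta-\la b,\qquad\phi^\la=\phi+\la^{-2}\chi\,\omega\sin\vartheta .
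\]

\begin{lemma}\label{perturb}
For large $\la$ the function $\phi^\la$ is admissible. Moreover, uniformly for $|y|\le k$,
\begin{equation}\label{gain}
\kappa[\phi^\la]=\kappa\Big(1+\frac{\xi(\vartheta)}{100}\Big)+O(\la^{-1}),\qquad
\xi(\vartheta)=(\sin\vartheta-1)\big((\sin\vartheta-1)\cos\vartheta\big)' .
\end{equation}
\end{lemma}

\begin{proof}
For $\tau\in[0,3]$ let $F=\chi\sin\vartheta-\tau$ and
$\psi=\phi^\la-\tau\la^{-2}\omega=\phi+\la^{-2}\omega F$.
Since $\nabla^\psi=\nabla^\phi+\la^{-2}\omega F\p_t$, we have
\begin{align*}
\nabla^\psi\vartheta&=\la\omega\zeta_t(F-1)-\la^{-1}\omega Fb_t,\\
\nabla^\psi\psi&=\nabla^\phi\phi+\la^{-1}\omega^2\zeta_t(F-1)F_\vartheta+\la^{-2}G.
\end{align*}
Here $G$ is a smooth function of $(y,t,\vartheta)$, periodic in $t$ and $\vartheta$, compactly supported in $y$ and polynomial in $\tau$ and $1/\la$. Differentiating once more,
\[
\kappa[\psi]=\kappa+\omega^3\zeta_t^2(F-1)\big((F-1)F_\vartheta\big)_\vartheta+O(\la^{-1}).
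\]
For $\tau=0$ this gives \eqref{gain}. In general $|F-1|\le5$ and $|((F-1)F_\vartheta)_\vartheta|\le6$, and the middle term vanishes outside the support of $\chi$. Since $\inf\kappa>0$, for large $\la$ we get
\begin{equation}\label{poscurv}
\kappa[\phi^\la-\tau\omega]>0\quad\text{for }0\le\tau\le3\la^{-2}.
\end{equation}

It remains to prove \eqref{stable}. Let $\omega_-=\min\omega$ and $\omega_+=\max\omega$. Fix $T_0>0$, independent of $\la$, such that $\kappa[\phi-\tau\omega]>0$ for $\tau\in[0,T_0]$. It suffices to consider $\eta\le\la^{-2}\omega_+$, and we take $\tau=\eta\omega_-/\omega_+$.

If \eqref{stable} fails for $\phi^\la$ on some line, then $h_{\phi^\la}/\omega$ has a pit at level $-\eta/\omega_+\ge-\la^{-2}$. By \eqref{poscurv} and Lemma~\ref{sweep}, its minimum on $[y_1,y_3]$ is less than $-3\la^{-2}$. Now $h_\phi/\omega$ differs from this function by at most $\la^{-2}$, so it has a pit at level $-2\la^{-2}$. By Lemma~\ref{sweep} again, its minimum is less than $-T_0$. Thus
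\[
h_\phi(y_1),h_\phi(y_3)>-2\la^{-2}\omega_+,\qquad\min_{[y_1,y_3]}h_\phi<-T_0\omega_- .
\]
For large $\la$ this contradicts \eqref{stable} for $\phi$, with $\eta=T_0\omega_-$.
\end{proof}

An integration by parts shows that $\xi$ has mean value $1/2$, and $|\xi|\le6$. Since $\log(1+u)\ge u-u^2$ for $|u|\le1/2$, it follows that
\begin{equation}\label{drift}
c_*:=\frac1{2\pi}\int_0^{2\pi}\log\Big(1+\frac{\xi(\vartheta)}{100}\Big)\,d\vartheta\ge\frac1{200}-\frac{36}{10^4}>0 .
\end{equation}

\subsection{Proofs of Theorems \ref{negative} and \ref{main}}

\begin{proof}[Proof of Theorem~\ref{negative}]
Let $\phi_1=y^2$ and $\phi_{k+1}=\phi_k^{\la_k}$, where the cutoff equals $1$ on $[-k,k]$. Write $\kappa_k=\kappa[\phi_k]$, and let $\vartheta_k$ be the phase used at stage $k$. The $\la_k$ are chosen successively, each one large. In this way the $\phi_k$ converge uniformly to a continuous function $\phi$, and we can make $\|\phi-\phi_k\|_\infty$ smaller than any positive number chosen after $\phi_k$ has been built. We write $c_k,C_k$ for positive constants depending only on $k$ and $\phi_k$.

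\step{Step 1. Convexity.} Suppose that $h_\phi$ has a pit at level $0$, with middle point $y_2$. Replace $q$ by $q-\eta(y-y_2)$, with $\eta>0$ small. Then $h_\phi(y_1),h_\phi(y_3)>0>h_\phi(y_2)$. The same inequalities hold for $\phi_k$ with $k$ large, which is impossible. So $A=A_\phi$ is convex.

\step{Step 2. Oscillation in the vertical direction.} For large $\la_k$ we have $\p_t\vartheta_k\ge c_k\la_k^3$ on $|y|\le k$. So for each $(y_0,t_0)$ with $|y_0|\le k$ there is $t$ such that $|t-t_0|\le C_k\la_k^{-3}$ and $|\sin\vartheta_k(y_0,t)-\sin\vartheta_k(y_0,t_0)|\ge1$. We require $\|\phi-\phi_{k+1}\|_\infty\le\la_k^{-3}$. Then
\[
|\phi(y_0,t)-\phi(y_0,t_0)|\ge c_k\la_k^{-2}-C_k\la_k^{-3}.
\]
If the $\la_k$ grow fast enough, we conclude that
\begin{equation}\label{notlip}
\limsup_{t\to t_0}\frac{|\phi(y_0,t)-\phi(y_0,t_0)|}{|t-t_0|}=\infty\quad\text{for every }(y_0,t_0).
\end{equation}

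\step{Step 3. Proof of} (i). We prove more. Let $\Phi:\G\to\He^1$ be any quotient map and $\wh A=\Phi^{-1}(A)$, an open convex set. We show that $\p\wh A=\Phi^{-1}(\p A)$ is nowhere twice differentiable. Take $\wh X,\wh Y\in V_1$ which are mapped to $X,Y$. Suppose that \eqref{twice} holds at $\bar x\in\p\wh A$, and let $\scalar\nu{v^1}$, $\nu\neq0$, be the part of degree one of $P(v)$.

Let $Z\in V_1$ be close to $\wh X$. For small $\tau>0$, both $\bar x\cdot\exp(\tau\wh X)$ and $\bar x\cdot\exp(\tau\wh X)\cdot\exp Z$ are in $\wh A$. By convexity, letting $\tau\to0$, the points $\bar x\cdot\exp(rZ)$, $0\le r\le1$, are in the closure of $\wh A$. So $\scalar\nu Z\ge0$ by \eqref{twice}. This holds for all $Z$ near $\wh X$, and hence $\scalar\nu{\wh X}>0$.

Write $\Phi(\bar x)=(x_0,y_0,t_0)$, and put
\[
\tau(t)=\phi(y_0,t_0+t)-\phi(y_0,t_0),\qquad v=\exp(t[\wh X,\wh Y])\cdot\exp(\tau(t)\wh X).
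\]
Then $\bar x\cdot v\in\p\wh A$, so $|P(v)|\le d(v)^2\le C(|t|+\tau^2)$ for small $t$. On the other hand, $P(v)=\scalar\nu{\wh X}\tau+O(|t|+\tau^2)$. Since $\tau(t)\to0$, we get $|\tau(t)|\le C|t|$, which contradicts \eqref{notlip}.

\step{Step 4. The curvatures diverge almost everywhere.} Let $f_k=\log(1+\xi(\vartheta_k)/100)-c_*$. By \eqref{gain}, for large $\la_k$,
\[
|\log\kappa_{k+1}-\log\kappa_k-c_*-f_k|\le2^{-k}\quad\text{on }|y|\le k .
\]
The $f_k$ are uniformly bounded. Each is a periodic function of $\vartheta_k$ with mean zero, so an integration by parts in $t$ shows that $f_k\to0$ weakly in $L^2_{\rm loc}$ as $\la_k\to\infty$. We can therefore require
\[
\Big|\int_{[-i,i]\times[0,1]}f_jf_k\Big|\le2^{-k}\quad\text{for all integers }i\le k,\ j<k .
\]
Then $\int(f_1+\dots+f_k)^2=O(k)$ on each of these rectangles. By Chebyshev's inequality and the Borel--Cantelli lemma, $(f_1+\dots+f_k)/k\to0$ almost everywhere when $k$ runs through the perfect squares. By boundedness, this holds along all integers. Hence $(\log\kappa_k)/k\to c_*$, and by \eqref{drift} $\kappa_k\to+\infty$ almost everywhere.

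\step{Step 5. Proof of} (ii). Let $\gamma_k$ solve $\gamma_k'=\phi_k(y,\gamma_k)$, $\gamma_k(y_0)=t_0$. Then $\gamma_k'''(y_0)=\kappa_k(y_0,t_0)$. After building $\phi_k$, choose $0<\rho_k\le1/k$ such that, whenever $|y_0|\le k$,
\[
\gamma_k'(y_0+\rho_k)+\gamma_k'(y_0-\rho_k)-2\gamma_k'(y_0)\ge(\kappa_k(y_0,t_0)-1)\rho_k^2 .
\]
Let $\gamma$ be any solution for $\phi$ with the same initial value. By Gronwall's lemma, $|\gamma'-\gamma_k'|\le C_k\|\phi-\phi_k\|_\infty$ for $|y-y_0|\le1$. We require the right-hand side to be at most $\rho_k^2$. Then the quotient in (ii) at $\rho=\rho_k$ is at least $\kappa_k(y_0,t_0)-5$, and Step~4 concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication (c)$\Rightarrow$(a) follows from Lemma~\ref{gen} and Theorem~\ref{positive}. Let $A\neq\emptyset,\G$ be open and convex. Both $A$ and its complement have positive measure, the latter by Lemma~\ref{density}, whose proof works in any step. So $\mu_A\ne0$, and (a) implies (b). Finally, if (c) fails, then the set $\wh A$ of Step~3 above shows that (b) fails.
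\end{proof}

\end{document}
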